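\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\title{Functoriality of the categorified colored Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Cok}{\mathrm{Cok}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\lra}{\longrightarrow}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent\emph{#1:} }{\hfill$\square$\par\medskip}
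\newcommand{\head}[1]{\par\bigskip{\bf #1}}

\begin{document}
\maketitle

\begin{abstract}
Khovanov's categorification of the $n$-colored Jones polynomial over an integral
domain extends to a functor on framed link cobordisms if and only if all
binomial coefficients $\binom nk$ are invertible. In particular, his
functoriality conjecture over $\F_2$ holds exactly when $n+1$ is a power of $2$.
We give a closed formula for the cobordism maps. We also construct, for all
colors, a functor to finitely generated bigraded abelian groups which agrees with
Khovanov's groups at every prime where agreement is possible.
\end{abstract}

\tableofcontents

\section{The colored Jones polynomial and its cohomology}\label{s:intro}

{\bf Cables.} A framed link is an oriented link in $\R^3$ with a nowhere zero
normal vector field. The cable $K^m$ of a component $K$ consists of $m$ copies of
$K$ pushed off along this field and oriented alternately, the first one like $K$.
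Color the components of a framed link $L$ by non-negative integers
$\bn=(n_1,\dots,n_l)$. The colored Jones polynomial is
$$
J_\bn(L)=\sum_{k_1,\dots,k_l}\ \prod_i(-1)^{k_i}\binom{n_i-k_i}{k_i}\cdot
J(L^{\bn-2\mathbf k}),
$$
where $J$ is the Jones polynomial, equal to $q+q^{-1}$ on the unknot.

\head{Cohomology of links.} Let $\cC(L)$ be the Khovanov complex \cite{Kh1} and
$\cH(L;R)$ its cohomology over a commutative ring $R$; we omit $R=\Z$. Gradings
are those of \cite{BN}, and differ from the ones in \cite{Kh2} by
$q\mapsto q^{-1}$.

We use the functorial version of this theory \cite{Bl,ETW}. An oriented cobordism
$W\subset\R^3\times[0,1]$ carrying $k$ dots induces a homotopy class of chain maps
of bidegree $(0,\chi(W)-2k)$. This class depends only on the isotopy class of $W$
and respects composition and split union. The complexes are isomorphic to the
original ones, and the maps agree with the original ones up to sign \cite{BHPW}.
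They satisfy the relations of \cite[Section 11.2]{BN}:
\begin{itemize}
\item a sphere bounding a ball disjoint from the rest of $W$ is a factor $0$, or a
factor $1$ if it has one dot;
\item a component with two dots gives $0$;
\item (neck cutting) $W$ equals the sum of two copies of its compression along a
disk, with a dot added on one side of the disk in the first copy and on the other
side in the second.
\end{itemize}
Each relation takes place in a ball, so after an isotopy it is an identity in the
Frobenius algebra $\Z[X]/(X^2)$ of a small split circle. Cutting a nonseparating
neck gives twice a dot. In particular, a torus bounding a solid torus disjoint
from the rest of $W$ is a factor $2$, or $0$ if it is dotted.

\head{Colored cohomology.} Let $\TL$ be the Temperley--Lieb category over $\Z$ with
circle value $2$. The group $\TL(m,m')$ has a basis of crossingless diagrams from
$m$ to $m'$ points. We write $\cap_i$ and $\cup_i$ for the cap and the cup at the
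points $i,i+1$. A diagram $a$ gives an oriented cobordism $K\times a$ from $K^m$
to $K^{m'}$. This makes $\cH(L^\bm;R)$ a functor of each variable $m_i\in\TL$, see
\cite{GLW,HRW}.

A \emph{pairing} $s$ of $n$ points on a line is a set of disjoint pairs of
neighbours. Khovanov's complex $C_n$ over $\TL$ has a copy of the object $n-2|s|$
in degree $|s|$ for each $s$. The differential adds a pair by means of a cap, with
sign $-1$ to the number of pairs on its left. Substitute $C_{n_i}$ for the $i$-th
variable of $\cH(L^\bm;R)$, form the total complex, and take cohomology. The
result is denoted $\cH_\bn(L;R)$. It is bigraded, with $|s|$ added to the
cohomological degree. Over a field it is the theory of \cite[Section 4]{Kh2}, and
its Euler characteristic is $J_\bn(L)$. We write $\cH_n$ when all colors equal $n$.

\head{Cobordisms.} A framed cobordism is an oriented link cobordism with a nowhere
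zero normal vector field extending those of its ends. Let $\Cob$ be the category
of colored framed links and isotopy classes of colored framed cobordisms. Let
$\Cob_n$ be the subcategory in which all colors are $n$.

Khovanov assigned maps on $\cH_\bn(L;\F_2)$ to elementary cobordisms and
conjectured that they define a functor on $\Cob$ \cite[Section 4]{Kh2}. He also
asked for a functorial version of the theory, preferably over $\Z$
\cite[Problem (c)]{Kh2}. Both answers depend on the numbers
$$
N_n=\mathrm{lcm}\Bigl\{\binom nk:\ 0\le k\le n\Bigr\},\qquad N_L=\prod_iN_{n_i}.
$$
By Lucas's theorem, a prime $p$ does not divide $N_n$ exactly when $n+1=ap^s$ with
$1\le a\le p-1$. The Jones--Wenzl projector $f_n$ is defined over $\Z[1/N_n]$. We
write $f_L$ for the product of the projectors on the components of $L^\bn$.

Let $S$ be a connected framed cobordism of color $n$, and let $m=n-2k\ge0$. Denote
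by $S^{[m]}$ the union of $m$ parallel copies of $S$ and, at each boundary circle,
$k$ dotted annuli joining the last $2k$ strands of the $n$-cable in neighbouring
pairs. Put
\begin{equation}\label{w}
w(S)=\begin{cases}
S^{[n]}&\text{if the genus of $S$ is not $1$,}\\[4pt]
\displaystyle\sum_k(-1)^k\binom{n-k}{k}S^{[n-2k]}&\text{if the genus of $S$ is $1$.}
\end{cases}
\end{equation}
For a disconnected cobordism $\Sigma$, apply (\ref{w}) to each component and expand
multilinearly. The map induced by $w(\Sigma)$ has bidegree
$(0,\sum n_i\chi(\Sigma_i))$, the sum being over the components.

\begin{theorem}\label{t:pos}
Let $R$ be a commutative ring, and allow only colors $n$ for which $N_n$ is
invertible in $R$. Then $\cH_\bn(L;R)=f_L\cH(L^\bn;R)$, and
$$
(\Sigma\colon L\to L')\ \longmapsto\ f_{L'}\,w(\Sigma)\,f_L
$$
is a functor, with no sign ambiguity. It lifts to the homotopy category of
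complexes, where it takes split unions to tensor products.
\end{theorem}

\begin{theorem}\label{t:int}
There is a functor $\Lambda$ from all of $\Cob$ to finitely generated bigraded
abelian groups and homogeneous maps such that
$$
\Lambda(L)\otimes\Z[1/N_L]\cong\cH_\bn(L;\Z[1/N_L]),
$$
compatibly with the maps of Theorem \ref{t:pos}. In particular, $\Lambda(L)$ has
Euler characteristic $J_\bn(L)$, and $\Lambda(L)\cong\cH(L)$ if all colors are $1$.
\end{theorem}

\begin{theorem}\label{t:neg}
Let $R$ be an integral domain in which $N_n$ is not invertible. There is no functor
$F$ from $\Cob_n$ to bigraded $R$-modules such that $F(L)\cong\cH_n(L;R)$ for all
$L$ and unions of annuli act with bidegree $(0,0)$.
\end{theorem}

Theorem \ref{t:neg} assumes no formula for the maps and no compatibility with
split unions. It shows that the groups $\cH_n(L;\Z)$ are not functorial for any
$n\ge2$. With $R=\Z_{(p)}$ it shows that none of the primes inverted in Theorem
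\ref{t:int} can be spared. Over $\F_2$ we get the following.

\begin{cor}\label{c:conj}
Khovanov's conjecture holds for the color $n$ if and only if $n+1$ is a power
of~$2$.
\end{cor}

The map for a saddle that splits a component is left unspecified in \cite{Kh2}. For
$n=2^s-1$ we take the one given by Theorem \ref{t:pos}. For other $n$ no choice of
the expected degree works.

\head{Earlier work.} Beliakova and Wehrli \cite{BW} removed the restriction to
characteristic $2$ from the definition, found movie moves for framed cobordisms,
and conjectured functoriality for a variant with a different differential. We do
not treat that variant. Caprau \cite{Ca} gave a version of the complex without sign
ambiguities. The equivalence of the various definitions in characteristic $0$ is
proved in \cite{HRW,vM}, and \cite{vM} notes that the argument works over any
field over which $f_n$ exists.

The closest result is due to Qi, Robert, Sussan and Wagner
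\cite[Theorem 4.8]{QRSW}. Over a field of characteristic $p>2$ they color links by
tilting modules and obtain a functor by means of movie moves. For colors below $p$
their theory categorifies the usual colored Jones polynomial. So the existence of a
functor over such a field is theirs whenever the tilting projector is $f_n$. What
is new in Theorem \ref{t:pos} is the closed formula (\ref{w}) and its validity over
every ring in which $N_n$ is invertible, including characteristic $2$. The proof
uses no movie moves, and the integrality of (\ref{w}) is what gives Theorem
\ref{t:int}. We know of no earlier form of Theorems \ref{t:int} and \ref{t:neg}.

\section{First examples: the color two}\label{s:ex}

{\bf A torus.} Here $f_2=1-\frac12\cup_1\cap_1$. The obvious candidate for a
cobordism map is to cable the surface and apply projectors at its two ends. On the
unknotted torus this gives $2\cdot2=4$. Now cut the torus into two annuli and
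compose their maps. This inserts $f_2$ along two parallel essential curves, which
amounts to inserting it once. Inserting $\cup_1\cap_1$ turns the two parallel tori
into a single torus, so the composition is $4-\frac12\cdot2=3$. Hence the obvious
candidate is not a functor. Formula (\ref{w}) gives the correct value $4-1$.

\head{Three links over $\F_2$.} Let $U$ be the unknot with framing $+1$, so that
$U^m$ is the closure of the right-handed full twist on $m$ strands. Let $L_r$ be
the link $U^r$ with all components colored by $n$. The complement of a
Temperley--Lieb diagram $a$ has a checkerboard coloring with white on the left.
Frame $U\times a$, and likewise $L_r$, by the vector pointing into the black
region. We obtain morphisms
$$
\cup_i\colon L_r\to L_{r+2},\qquad \cap_i\colon L_{r+2}\to L_r\qquad(1\le i\le r+1)
$$
in $\Cob_n$, all unions of annuli. Planar isotopies show that
\begin{equation}\label{zigzag}
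\cap_i\cup_{i+1}=\mathrm{id},\qquad
\cap_i\cup_{l+1}\ \text{ factors through $L_{r-2}$ if } l>i.
\end{equation}
The $n$-cable of $L_r$ is $U^{nr}$ with its alternating orientation.

Proposition \ref{p:unknot} below says that, for even $m$, the part of $\cH(U^m)$ in
$q$-degree $0$ lies in cohomological degree $0$ and has a basis of crossingless
matchings of $m$ points. Take $n=2$ and work over $\F_2$, so that a circle is $0$.
In $q$-degree $0$ the complexes for $L_0,L_2,L_4$ are
$$
\F_2,\qquad \F_2^2\to\F_2^2\stackrel0\to\F_2,\qquad
\F_2^{14}\to\F_2^{20}\to\F_2^{12}\to\F_2^4\stackrel0\to\F_2 .
$$
So $\cH_2^{2,0}(L_0)=0$ and $\cH_2^{2,0}(L_2)=\F_2$.

For $L_4$, label the components by the vertices of a tetrahedron. The space
$\F_2^{12}$ has one nested and one unnested matching for each edge. A nested
matching maps to the boundary of its edge, and an unnested one maps to $0$. Of the
five matchings attached to a face, one maps to $0$, one to the sum of the three
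nested matchings on its edges, and the other three to the sums of two of the
unnested ones. Thus the kernel has dimension $3+6$, the image has dimension $3+5$,
and $\cH_2^{2,0}(L_4)=\F_2$.

In a functorial theory, $\cap_1\cup_2=\cap_2\cup_3=\mathrm{id}$ would make $\cap_1$
and $\cup_3$ isomorphisms between these one-dimensional spaces. But $\cap_1\cup_3$
factors through $\cH_2^{2,0}(L_0)=0$. So the conjecture already fails for $n=2$.

\section{The resolution and the projector over a ring}\label{s:alg}

Let $V$ be the two-dimensional representation of $G=SL_2$. Send $m\in\TL$ to
$V\otimes V^*\otimes V\otimes\cdots\cong V^{\otimes m}$, and send caps and cups to
evaluations and coevaluations. Over any field the diagrams form a basis of
$\Hom_G(V^{\otimes m},V^{\otimes m'})$, see \cite{dCP}. Over $\Q$ the projector
$f_n$ corresponds to symmetrization. It is killed by all caps and cups, and the
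identity diagram has coefficient $1$ in it.

Let $\Delta(n)\subset V^{\otimes n}$ be the Weyl module, that is, the
$(n+1)$-dimensional space of symmetric tensors.

\begin{lemma}\label{l:res}
Over any field, the image of $C_n$ is a resolution of $\Delta(n)$.
\end{lemma}

\begin{pf}
The argument of \cite[Theorem 1]{Kh2} applies. The kernel of the first differential
is $\Delta(n)$. Pairings that involve the first point form a subcomplex
$C_{n-2}[-1]$, with quotient $V\otimes C_{n-1}$. By induction $H^i(C_n)=0$ for
$i>1$, and
$$
0\to\Delta(n)\to V\otimes\Delta(n-1)\to\Delta(n-2)\to H^1(C_n)\to0
$$
is exact. Counting dimensions gives $H^1(C_n)=0$.
\end{pf}

\begin{lemma}\label{l:proj}
(a) The element $\hat f_n=N_nf_n$ has integer coefficients.

(b) If $N_n$ is invertible in $R$, then the inclusion of the image of $f_n$ into
the degree $0$ term of $C_n$ is a homotopy equivalence over the idempotent
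completion of $\TL\otimes R$.

(c) Let $\tau$ be an additive map from $\bigoplus_k\TL(n-2k,n-2k)$ to an abelian
group. Suppose that $\tau(ab)=\tau(ba)$ for all morphisms $a,b$ going in opposite
directions between objects of the form $n-2k$, $k\ge0$. Then
$$
\tau(\hat f_n)=N_n\sum_k(-1)^k\binom{n-k}{k}\tau(1_{n-2k}).
$$
\end{lemma}

Part (a) is known, see \cite{Ha}, and (b) is in \cite{vM} for fields.

\begin{pf}
(a) The non-zero matrix entries of symmetrization are $1/\binom nk$. Diagrams are
linearly independent modulo every prime, so $\TL(n,n)$ is a saturated subgroup of
the group of integer matrices.

(b) The complex $\Hom(C_n,m)$ has a basis of pairs $(s,d)$, where $d$ is a diagram
from $n$ to $m$ containing the pairs of $s$ as arcs. For fixed $d$ these span the
augmented chain complex of a simplex, whose vertices are the arcs of $d$ joining
neighbouring source points. This complex is contractible unless $d$ has no such
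arc. Hence $\Hom(C_n,-)$ is a projective resolution of the quotient of $\Hom(n,-)$
by the diagrams that begin with a cap. Composition with $f_n$ identifies this
quotient with the projective functor $\Hom(n,-)f_n$. Two projective resolutions are
homotopy equivalent, and the Yoneda lemma gives the claim.

(c) A diagram other than an identity is a product $ab$ passing through a smaller
object, and we may replace it by $ba$. By induction $\hat f_n$ equals
$\sum_kc_k1_{n-2k}$ modulo elements $ab-ba$, for some integers $c_k$. Apply the map
$a\mapsto\mathrm{tr}(a\circ\mathrm{diag}(t,t^{-1}))$, the trace being taken on the
tensor power of $V$. We get
$$
N_n(t^n+t^{n-2}+\dots+t^{-n})=\sum_kc_k(t+t^{-1})^{n-2k}.
$$
This determines the $c_k$, and Lemma \ref{l:res} gives their values.
\end{pf}

\section{Cobordism maps}\label{s:cob}

{\bf Skeins.} Let $S$ be a compact oriented surface. Consider dotted surfaces
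properly embedded in $S\times(0,1)$ whose boundary consists of horizontal circles
and whose complement has a checkerboard coloring with $S\times\{0\}$ white. The
coloring orients them, in such a way that a lowest horizontal sheet is oriented
like $S$. A \emph{skein} is an integer combination of such surfaces modulo isotopy
and the three relations of Section \ref{s:intro}, applied inside $S\times(0,1)$.
If $S$ is a framed cobordism, the framing embeds $S\times[0,1]$ into
$\R^3\times[0,1]$, and a skein induces a map between the complexes of cables. We
regard $w(S)$ as a skein. Skein modules of this kind were studied in \cite{AF,Ru},
and the next lemma is a variation on computations made there.

A \emph{turnback} at a boundary circle $c$ of $S$ is an annulus $c\times\cup_i$ in
a collar of $c$, joining two neighbouring boundary curves. We write $x\equiv y$ if
$x-y$ is a combination of surfaces each of which has an undotted turnback. Such
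surfaces are killed by projectors placed on the boundary.

\begin{lemma}\label{l:skein}
Let $S$ be connected of genus $g$. In (a) and (b), let $c_0,\dots,c_b$ be its
boundary circles, and let $W$ be obtained from two neighbouring parallel copies of
$S$ by capping them together along $c_0$. Write $A_i$ for the turnback at $c_i$,
and indicate a dot by a dot.

(a) If $g\ge1$, then $W=\dot W=0$.

(b) If $g=0$, then
$$
W=\sum_{i=1}^bA_i\prod_{l\ne i}\dot A_l,\qquad \dot W=\prod_{l=1}^b\dot A_l .
$$

(c) If $g\ge1$, a union of parallel copies of $S$ with at least two dots is $0$.

(d) Modulo $\equiv$, a dotted turnback can be moved past a neighbouring sheet.
\end{lemma}

All of these take place in a thin layer, so other sheets may be present.

\begin{pf}
Let $S_0$ be $S$ with a collar of $c_0$ removed. Then $W$ is the frontier of a
thickening of $S_0$. If $b\ge1$, the surface $S_0$ is obtained from collars of
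$c_1,\dots,c_b$ by attaching $b-1$ bands that make it connected, and $2g$ more
bands. So $W$ is obtained from $A_1,\dots,A_b$ by adding $b-1$ tubes along a tree
and $2g$ more tubes. If $b=0$, it is a sphere with $2g$ tubes. Each of the $2g$
tubes contributes twice a dot, which proves (a). Cutting the tubes of the tree
proves (b).

(c) Join two neighbouring copies of $S$ by a vertical tube. The result is the
surface $W$ for $S$ minus a disk, so it vanishes by (a). Cutting the tube shows
that a dot can be moved to a neighbouring copy at the cost of a sign. Move two dots
to the same copy.

(d) Apply (b) to an annulus minus a disk, with $c_0$ the boundary of the disk, and
also cut the vertical tube as in (c). In terms of diagrams multiplied by a circle,
we find that the sum of the two ways of dotting the identity of $2$ points is
$\dot\cup\cap+\cup\dot\cap$. Compose this relation, placed on the first two points,
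with the diagram $|\otimes\cup$. We obtain
$$
\dot|\otimes\cup+|\otimes\dot\cup=\dot\cup\otimes|+\cup\otimes\dot|\,.
$$
The first and last terms have undotted turnbacks.
\end{pf}

\head{Gluing.} The following statement holds over $\Z$ for every color.

\begin{prop}\label{p:glue}
Let $S$ be connected of color $n$, and let $S_\gamma$ be obtained by cutting $S$
along a simple closed curve $\gamma$ in its interior. Glue the skein $w(S_\gamma)$
along $\gamma$ with $\gamma\times\hat f_n$ inserted. The result is
$\equiv N_nw(S)$.
\end{prop}

\begin{pf}
There are three cases.

\emph{Case 1: $S_\gamma=S'\sqcup S''$ with $S''$ of genus $0$.} The skein $w(S'')$
consists of $n$ parallel sheets. Any diagram in $\hat f_n$ other than the identity
caps two of them together. By Lemma \ref{l:skein}(b) the outcome is a sum, possibly
empty, of surfaces with an undotted turnback at a circle of $\partial S$. So we may
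replace $\hat f_n$ by $N_n$ times the identity.

Now glue $S'^{[m]}$ to the $n$ sheets of $S''$. Each dotted turnback at $\gamma$
produces a copy of $\dot W$. By Lemma \ref{l:skein}(b) this is a dotted turnback at
each of the other boundary circles of $S''$. The result is $S^{[m]}$. Since $S$ and
$S'$ have the same genus, the coefficients in (\ref{w}) agree.

\emph{Case 2: every component of $S_\gamma$ has positive genus.} Then $S$ has genus
at least $2$, and $w(S)=S^{[n]}$. Expand $w(S_\gamma)$ and $\hat f_n$, and consider
one term. It has $m$ sheets on one side of $\gamma$ and $m'$ on the other. In
between is $\gamma\times d$, where $d$ is a diagram from $m$ to $m'$ points with
$(n-m)/2+(n-m')/2$ dots, possibly containing circles.

A dotted circle gives $0$, and undotted circles can be removed at the cost of a
scalar. If $d$ has an arc with both ends on one side, an innermost such arc caps
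two neighbouring sheets together, and the term vanishes by Lemma \ref{l:skein}(a).
Otherwise $m=m'$, and the term contains $m$ parallel copies of $S$ carrying $n-m$
dots. If $m<n$ there are at least two dots, and the term vanishes by Lemma
\ref{l:skein}(c). Only the term with $m=m'=n$ and the identity diagram is left. It
equals $N_nS^{[n]}$.

\emph{Case 3: $S_\gamma$ is connected of genus $0$.} Then $S$ has genus $1$. Let
$\gamma_-,\gamma_+$ be the two copies of $\gamma$. For $m=n-2k$, let $P_m$ consist
of $m$ parallel copies of $S_\gamma$ together with $k$ dotted turnbacks on the last
strands at each circle of $\partial S$, and none at $\gamma_\pm$. Write $aP_m$ and
$P_ma$ for the results of attaching a diagram $a$ at $\gamma_+$ and at $\gamma_-$.
In this case $\equiv$ refers only to turnbacks at $\partial S$.

Expand $\cap_iP_m$ by Lemma \ref{l:skein}(b). All terms but one have an undotted
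turnback at $\partial S$. The remaining term has an undotted turnback at $\gamma_-$
and a new dotted turnback at each circle of $\partial S$. Move the new turnbacks
past the sheets by Lemma \ref{l:skein}(d). This gives
$\cap_iP_m\equiv P_{m-2}\cap_i$. In the same way $P_m\cup_i\equiv\cup_iP_{m-2}$.
Every diagram is a product of caps followed by a product of cups, so
$$
aP_m\equiv P_{m'}a\qquad\text{for }a\in\TL(m,m'),\quad m,m'\le n.
$$

For $a\in\TL(m,m)$ let $\tau(a)$ be the class modulo $\equiv$ of $aP_m$ glued along
$\gamma$. If $a\in\TL(m,m')$ and $b\in\TL(m',m)$, then $baP_m\equiv bP_{m'}a$, and
after gluing this is isotopic to $abP_{m'}$. Thus $\tau(ba)=\tau(ab)$. We have
$\tau(1_m)=S^{[m]}$, and the skein to be computed is $\tau(\hat f_n)$. Lemma
\ref{l:proj}(c) finishes the proof.
\end{pf}

Let $\Sigma\colon L_0\to L$ and $\Sigma'\colon L\to L_1$ be morphisms of $\Cob$, and
put $\hat f_L=N_Lf_L$. Apply Proposition \ref{p:glue} to the components of $L$ one
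at a time. An error term with an undotted turnback at a component still to be glued
is killed by the projector there. We conclude that
\begin{equation}\label{comp}
w(\Sigma')\,\hat f_L\,w(\Sigma)\equiv N_L\,w(\Sigma'\Sigma).
\end{equation}

\begin{pf}[Proof of Theorem \ref{t:pos}]
Apply Lemma \ref{l:proj}(b) in each variable. It identifies $\cH_\bn(L;R)$ with the
image of $f_L$, which is the common kernel of the caps on $\cH(L^\bn;R)$.

The skein $w(\Sigma)$ involves no choices, so its map depends only on the isotopy
class of $\Sigma$. For an identity cobordism it is the identity of the cable.
Divide (\ref{comp}) by $N_L$ and multiply by projectors at both ends:
$$
f_{L_1}w(\Sigma')f_L\cdot f_Lw(\Sigma)f_{L_0}=f_{L_1}w(\Sigma'\Sigma)f_{L_0}.
$$
This holds for homotopy classes of chain maps. Idempotents split in the homotopy
category of bounded complexes of finitely generated projective graded $R$-modules.
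So the image of $f_L$ on $\cC(L^\bn)\otimes R$ gives the lift. Complexes, projectors
and the skeins $w$ are all multiplicative under split union.
\end{pf}

\emph{Remark:} The components of an elementary cobordism have genus $0$, so $w$ is
its ordinary cable. On the summand with empty pairings, Khovanov's maps for
Reidemeister moves, births, deaths and merging saddles are also induced by the
cable. They preserve the common kernel of the caps, which is all of the cohomology
when $N_n$ is invertible. Hence they agree with the maps of Theorem \ref{t:pos}.
This proves one half of Corollary \ref{c:conj}.

\section{A functor over the integers}\label{s:int}

Let $\Ker(L)\subset\cH(L^\bn)$ be the common kernel of the caps, and let $\Cok(L)$
be the quotient of $\cH(L^\bn)$ by the images of the cups. The map $\hat f_L$
induces $\Cok(L)\to\Ker(L)$. For $\alpha\colon L_0\to L$, the skein $w(\alpha)$
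induces a map
$$
[\alpha]\colon\Ker(L_0)\lra\Cok(L),
$$
which depends only on its class modulo $\equiv$. By (\ref{comp}), for
$\beta\colon L\to L_1$ we have
\begin{equation}\label{comp2}
[\beta]\,\hat f_L\,[\alpha]=N_L[\beta\alpha].
\end{equation}

We now use a version of the universal construction of \cite{BHMV}. Define
$\Lambda(L)$ as the image of
$$
\Theta_L\colon\bigoplus_{\alpha\colon L_0\to L}\Ker(L_0)\lra
\prod_{\beta\colon L\to L_1}\Cok(L_1),\qquad
(\alpha,x)\longmapsto\langle\alpha,x\rangle=\bigl([\beta\alpha]x\bigr)_\beta .
$$
Here $\alpha$ and $\beta$ run over all morphisms of $\Cob$ into and out of $L$. Give
$\langle\alpha,x\rangle$ the bidegree of $x$ plus that of $w(\alpha)$. Every
coordinate of $\Theta_L$ is homogeneous, so $\Lambda(L)$ is bigraded. For
$\Sigma\colon L\to L'$ put
$$
\Lambda(\Sigma)\langle\alpha,x\rangle=\langle\Sigma\alpha,x\rangle .
$$
This is well defined, because the $\beta$-coordinate of
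$\langle\Sigma\alpha,x\rangle$ is the $\beta\Sigma$-coordinate of
$\langle\alpha,x\rangle$. It is clearly a functor.

\begin{pf}[Proof of Theorem \ref{t:int}]
We first show that $\Lambda(L)$ is finitely generated. Partition the components of
$L$ into blocks according to the component of $\alpha$ that contains them. The
\emph{type} $t$ of $\alpha$ is this partition together with the number $\min(g,2)$
for each block, where $g$ is the genus of the corresponding component of $\alpha$.
There are finitely many types.

Let $\bm$ assign to each block of color $n$ a number $m=n-2k\ge0$. Define a skein
$\alpha_\bm$ from $L_0^\bn$ to $L^\bm$ as follows. On components of $\alpha$ that
miss $L$, use $w$. On the others take $m$ sheets, with $k$ dotted turnbacks at each
boundary circle in $L_0$ and none at $L$.

The type $t$ and the cobordism $\beta$ determine which blocks and which components
of $\beta$ lie in the same component of $\beta\alpha$. They also determine which of
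the components so formed have genus $1$. Cutting (\ref{w}) along $L$ therefore
gives
$$
w(\beta\alpha)=\sum_\bm\beta_{t,\bm}\,\alpha_\bm ,
$$
where the skeins $\beta_{t,\bm}$, some of them zero, depend only on $\beta,t,\bm$.
Hence $\Theta_L$ factors through the finitely generated group
$\bigoplus_{t,\bm}\cH(L^\bm)$. Its image is thus finitely generated.

Next, let $\iota\colon\Ker(L)\to\Lambda(L)$ send $x$ to
$\langle\mathrm{id},x\rangle$, and let $\pi\colon\Lambda(L)\to\Cok(L)$ be the
coordinate $\beta=\mathrm{id}$. Then
$$
(\hat f_L\pi)\,\iota=N_L,\qquad \iota\,(\hat f_L\pi)=N_L .
$$
The first identity holds because $f_L$ fixes the common kernel of the caps, and the
second is (\ref{comp2}). So $\iota$ becomes an isomorphism when $N_L$ is inverted.
By Theorem \ref{t:pos}, $\Ker(L)\otimes\Z[1/N_L]=\cH_\bn(L;\Z[1/N_L])$.

Finally, for $\Sigma\colon L\to L'$ the second identity gives
$N_{L'}\Lambda(\Sigma)\iota x=\iota\hat f_{L'}[\Sigma]x$. After inverting $N_L$ and
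$N_{L'}$, this identifies $\Lambda(\Sigma)$ with $f_{L'}w(\Sigma)f_L$.
\end{pf}

\section{The obstruction to functoriality}\label{s:neg}

We return to the links $L_r$ of Section \ref{s:ex}. The relations (\ref{zigzag})
force the value of a functor on $L_r$ to grow quickly with $r$ in each new
cohomological degree. We will identify a part of $\cH_n(L_r)$ with the cohomology
of $SL_2$ and show that it grows too slowly.

\head{Cables of the framed unknot.} The vanishing for $j>0$ and the rank of
$\cH^{0,0}$ in the next statement are due to Sto\v si\'c \cite{St}. We also need
the rest of the row $j=0$ and the action of $\TL$, so we give a full proof.

\begin{prop}\label{p:unknot}
Let $m$ be even. Then $\cH^{i,j}(U^m)=0$ if $j>0$, or if $j=0$ and $i\ne0$. The
cobordisms $U\times d$ from the empty link give an isomorphism
$\TL(0,m)\to\cH^{0,0}(U^m)$.
\end{prop}

\begin{pf}
We use induction on $m$, the case $m=0$ being trivial. Let $m=2k>0$. Write the
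inverse of the full twist as a word $\beta$ in the inverses of the standard braid
generators. Crossings of $\beta$ corresponding to the $i$-th generator are said to
lie in column $i$; every column is non-empty. Let $D$ be the closure of the full
twist followed by $\beta$, oriented alternately. It is a diagram of the
$m$-component unlink. With this orientation $\beta$ has $2k^2$ positive and
$2k(k-1)$ negative crossings.

For a set $u$ of crossings of $\beta$, let $D_u$ be obtained by replacing the
crossings in $u$ by a cap and a cup, and the other crossings of $\beta$ by vertical
strands. Orient $D_u$ by the checkerboard rule, which does not change the
orientation in the full twist. Let $E$ be $\cC(D)$ shifted in bidegree by
$(-2k^2,-2k(k+1))$. Then $E$ is the total complex of a cube. The vertex $u$ carries
$\cC(D_u)$ shifted by $(-|u|,-|u|)$, and the edges are saddle maps that remove one
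element of $u$.

The unlink has cohomology only in degrees $j\le2k$, so $E$ is acyclic in degrees
$j\ge0$. The vertex $u=\emptyset$ is the subcomplex $\cC(U^m)$. Let $E'$ be the
quotient. For $j\ge0$ the connecting map
\begin{equation}\label{conn}
H^{i-1,j}(E')\lra\cH^{i,j}(U^m)
\end{equation}
is an isomorphism. We compute its source by the spectral sequence of the cube.

Let $u\ne\emptyset$. The link $D_u$ lies in the framing annulus of $U$. It consists
of $t<m$ essential curves, with $t$ even, and $c$ contractible ones. So it is the
split union of $U^t$ and a $c$-component unlink. By induction, the vertex $u$
contributes only in degrees $j\le c-|u|$. Each contractible curve contains a cap
and a cup, so $c\le|u|$. Thus nothing appears for $j>0$.

Equality $c=|u|$ means that every cup lies on a contractible curve with just one
cap and one cup. Equivalently, the two strands leaving any cup next meet a cap in
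the same column. This happens exactly when no two elements of $u$ lie in adjacent
columns. For such $u$ the contribution in degree $j=0$ lies in cohomological degree
$-|u|$. It has a basis given by a crossingless matching of the $t$ essential curves
together with births of the contractible curves. Add an arc $(i,i+1)$ to this
matching for each column $i$ that meets $u$. We get a crossingless matching $d$ of
$m$ points, and we denote the basis element by $(u,d)$.

The edge removing $y\in u$ sends $(u,d)$ to $\pm(u\setminus\{y\},d)$. Indeed, if $u$
has another element in the column of $y$, the saddle joins two birth disks into one
disk. If it does not, the saddle turns a birth disk into the annulus
$U\times\cup_i$. The same holds for $u=\{y\}$, with $(\emptyset,d)$ the class of
$U\times d$.

So for $j=0$ the first page has a single row, and it splits as a sum over $d$. For
fixed $d$, the index $u$ runs over the non-empty subsets of a non-empty set, namely
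the crossings in those columns $i$ for which $d$ has the arc $(i,i+1)$. Choose one
such crossing $y$. All generators except $(\{y\},d)$ cancel in pairs
$u\leftrightarrow u\cup\{y\}$. Hence $H^{*,0}(E')$ is free, lies in degree $-1$, and
has one generator for each $d$. The map (\ref{conn}) takes this generator to
$\pm U\times d$.
\end{pf}

Let $r$ be even, and let $B_r$ be the complex of free abelian groups
$\TL(0,C_n^{\otimes r})$. Here $C_n^{\otimes r}$ is the complex of pairings of $nr$
points in which each pair lies within one of $r$ consecutive blocks of size $n$.
Proposition \ref{p:unknot} gives, for any ring $R$,
\begin{equation}\label{row}
\cH_n^{i,0}(L_r;R)\cong H^i(B_r\otimes R).
\end{equation}
The framing reverses the order of the points in every second block, but this does
not change the isomorphism class of the complex.

Over a field $\F$ we have $\TL(0,m)\otimes\F=\Hom_G(\F,V^{\otimes m})$, and
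$V^{\otimes m}$ has no higher rational cohomology. So Lemma \ref{l:res} gives
\begin{equation}\label{gcoh}
\cH_n^{i,0}(L_r;\F)\cong H^i(B_r\otimes\F)\cong H^i(G,\Delta(n)^{\otimes r}).
\end{equation}

\head{Tensor powers of a Weyl module.} Let $\F$ have characteristic $p$.
Cohomology commutes with field extensions, so we may take $\F$ algebraically
closed. Let $\cT$ be the category of tilting $G$-modules, that is, of sums of
summands of tensor powers of $V$. Write $Z^{(s)}$ for the $s$-th Frobenius twist and
$\St_s=\Delta(p^s-1)$. We use these standard facts \cite[Part II, Chapters 3, 4, 6,
10, E]{Ja}.
\begin{enumerate}
\item There is one indecomposable tilting module $T(m)$ for each $m\ge0$. It is
self-dual and is a summand of every tilting module of highest weight $m$. There are
no higher Ext groups between tilting modules. For $m\le p-1$ the module $\Delta(m)$
is simple and tilting.
\item The exact functor $\Phi_s(Z)=\St_s\otimes Z^{(s)}$ preserves tilting modules
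and takes $\Delta(m)$ to $\Delta(p^s-1+p^sm)$. Every summand of a module
$\St_s\otimes Z$ has dimension divisible by $p^s$.
\item The simple modules of highest weight at most $2p-1$ are $\Delta(b)$ and
$\Delta(b)\otimes V^{(1)}$ with $0\le b\le p-1$.
\item For $m\ge m'$, the module $\Delta(m)\otimes\Delta(m')$ has a filtration with
factors $\Delta(m+m')$, $\Delta(m+m'-2),\dots,\Delta(m-m')$, the first being a
submodule. The modules $\Delta(m)$ and $\Delta(m')$ lie in different blocks unless
$m+1\equiv\pm(m'+1)\pmod{2p}$.
\end{enumerate}

By fact 1 and Lemma \ref{l:res}, the bounded derived category of finite-dimensional
$G$-modules is the homotopy category $K^b(\cT)$. Each object $Z$ has a minimal
tilting complex, which is a summand of every tilting complex representing $Z$ (see
\cite{Gr}). Let $\tp(Z)$ be its highest non-zero degree. Then $H^i(G,Z)=0$ for
$i>\tp(Z)$, and
$$
\tp(Z\otimes Z')\le\tp(Z)+\tp(Z'),\qquad \tp(\Phi_sZ)\le\tp(Z).
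$$
The $\tp$ of a summand is at most that of the whole object. The $\tp$ of an
extension is at most the larger of those of its two ends. Lemma \ref{l:res} gives
$\tp(\Delta(m))\le m/2$.

Suppose now that $p$ divides $N_n$. Write $n+1=p^s(n'+1)$ with $p\nmid n'+1$. By
Lucas's theorem $n'\ge p$, so
$$
n'=ep+a,\qquad e\ge1,\quad0\le a\le p-2 .
$$
Put $P=\St_{s+1}$, and let $\cI\subset\cT$ consist of the summands of the modules
$P\otimes T$ with $T\in\cT$. This is a tensor ideal. It contains $T(m)$ for all
$m\ge p^{s+1}-1$, so only finitely many indecomposables lie outside it. Call $Z$ an
\emph{$\cI$-complex} if all terms of its minimal complex are in $\cI$. This
property passes to shifts, extensions, summands, and tensor products with arbitrary
objects.

\begin{lemma}\label{l:weyl}
The object $Y=\Delta(n)[e]$ has the following properties.

(a) $\tp(Y)\le0$.

(b) There is a tilting module $M\notin\cI$ and a morphism $\varphi\colon M\to Y$
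whose cone is an $\cI$-complex.

(c) $\tp(Z\otimes Y)\le\tp(Z)-1$ for every $\cI$-complex $Z$.
\end{lemma}

\begin{pf}
Put $a_e=a$ and $a_{i-1}=p-2-a_i$, and let $X_i=\Phi_s\Delta(ip+a_i)$ for
$0\le i\le e$. Then $X_e=\Delta(n)$. The module $M=X_0$ is tilting of dimension
$p^s(a_0+1)$. This is not divisible by $p^{s+1}$, so $M\notin\cI$.

Let $i\ge1$. The Weyl factors of $\Delta(ip-1)\otimes\Delta(a_i+1)$ have highest
weights $ip-1+c$ with $|c|\le a_i+1\le p-1$. By fact 4, two of them can share a
block only if their values of $c$ agree up to sign. The factors with
$c=\pm(a_i+1)$ therefore form a direct summand. Applying $\Phi_s$ to it gives an
exact sequence
\begin{equation}\label{ses}
0\lra X_i\lra Q_i\lra X_{i-1}\lra0,
\end{equation}
in which $Q_i$ is a summand of
$\Phi_s\bigl(\Phi_1\Delta(i-1)\otimes\Delta(a_i+1)\bigr)$. The latter module has $P$
as a tensor factor, so $Q_i$ is an $\cI$-complex. Also
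$\tp(Q_i)\le\tp(\Delta(i-1))\le i-1$.

Induction on $i$ using (\ref{ses}) gives $\tp(X_i)\le i$, which is (a). The
connecting morphisms $X_{i-1}[i-1]\to X_i[i]$ have cones $Q_i[i]$. Their composition
is the morphism $\varphi$ required in (b).

By facts 2 and 3, the tensor product of $\St_1$ with any composition factor of
$\Delta(p+a_1)$ is tilting. Hence $\St_1\otimes\Delta(p+a_1)$ is tilting, and so is
$$
P\otimes X_1=\St_s\otimes\Phi_s\bigl(\St_1\otimes\Delta(p+a_1)\bigr).
$$
Tensor (\ref{ses}) with $P$. Induction gives $\tp(P\otimes X_i)\le i-1$ for $i\ge1$,
so $\tp(P\otimes Y)\le-1$. It follows that $\tp(T\otimes Y)\le-1$ for every
$T\in\cI$. Applying this to the terms of the minimal complex of $Z$ proves (c).
\end{pf}

\begin{prop}\label{p:growth}
Suppose that $p$ divides $N_n$, and put
$h^i(r)=\dim H^i(G,\Delta(n)^{\otimes r})$. Then $h^i(r)=0$ for $i>er$. There is a
constant $\kappa$ such that, for all even $r>2e$,
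$$
h^{er}(r)>0,\qquad h^{er}(r+2)\le\kappa\,h^{er}(r).
$$
\end{prop}

\begin{pf}
The vanishing follows from Lemma \ref{l:weyl}(a). Let $r>2e$ be even. For an
indecomposable tilting module $T\notin\cI$, let $\mu_T$ be its multiplicity in
$M^{\otimes r/2}$. Since $M$ is self-dual, it is a summand of $M^{\otimes3}$, and
hence of every odd tensor power. So no tensor power of $M$ lies in $\cI$, and some
$\mu_T$ is positive. We compare both dimensions with $\sum\mu_T^2$.

\emph{Lower bound.} Let $\overline\cT$ be the quotient of $\cT$ by the morphisms
that factor through $\cI$. Represent $Y^{\otimes r}$ by a tilting complex in degrees
$\le0$. Then $H^0(G,Y^{\otimes r})$ is a cokernel, and it maps onto
$\Hom(\F,Y^{\otimes r})$ computed in $K^b(\overline\cT)$. In that category $\varphi$
is invertible. So the latter space is
$$
\Hom_{\overline\cT}(\F,M^{\otimes r})\cong
\mathrm{End}_{\overline\cT}(M^{\otimes r/2}).
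$$
Indecomposables outside $\cI$ are non-zero in $\overline\cT$. Therefore
$h^{er}(r)\ge\sum\mu_T^2>0$.

\emph{Upper bound.} For $T\in\cT$ put
$$
\eta(T)=\dim H^{-2e}\bigl(G,T\otimes Y^{\otimes(2e+2)}\bigr).
$$
This function is additive and does not depend on $r$. It vanishes on $\cI$ by Lemma
\ref{l:weyl}(c). The cone $Z$ of $\varphi^{\otimes(r-2e)}$ is an $\cI$-complex with
$\tp(Z)\le0$, so $\tp(Z\otimes Y^{\otimes(2e+2)})\le-2e-2$. Hence the morphism
$$
M^{\otimes(r-2e)}\otimes Y^{\otimes(2e+2)}\lra Y^{\otimes(r+2)}
$$
induces an isomorphism on $H^{-2e}(G,-)$. In other words,
$h^{er}(r+2)=\eta(M^{\otimes(r-2e)})$. Since $M^{\otimes(r-2e)}$ is a summand of
$M^{\otimes r}$, we obtain
$$
h^{er}(r+2)\le\eta(M^{\otimes r})
=\sum_{T,T'\notin\cI}\mu_T\mu_{T'}\,\eta(T\otimes T')\le\kappa\sum\mu_T^2 .
$$
Here $\kappa$ is the number of indecomposables outside $\cI$ times the largest of
the numbers $\eta(T\otimes T')$.
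\end{pf}

\begin{pf}[Proof of Theorem \ref{t:neg}]
Suppose that $F$ exists. Some prime divisor $p$ of $N_n$ is not invertible in $R$.
Choose a maximal ideal containing $p$, with residue field $\F$. Take $e$ and
$\kappa$ as above, fix an even $r>\max(2e,\kappa)$, and put $i=er$. For even $t$ let
$$
F_t=F(L_t)^{i,0}\otimes_R\F\cong H^i(B_t\otimes R)\otimes_R\F ,
$$
where the isomorphism is (\ref{row}).

If $R$ has characteristic $p$, then $\dim F_t=h^i(t)$ by (\ref{gcoh}). Otherwise $R$
is flat over $\Z$, and $F_t\cong H^i(B_t)\otimes\F$. The universal coefficient
theorem then gives $\dim F_t\le h^i(t)$, with equality if $h^{i+1}(t)=0$. In both
cases Proposition \ref{p:growth} yields
$$
F_{r-2}=0,\qquad \dim F_r>0,\qquad \dim F_{r+2}\le\kappa\dim F_r .
$$

Now consider the composition
$$
F_r^{\oplus r}\ \xrightarrow{\ (\cup_2,\dots,\cup_{r+1})\ }\ F_{r+2}\
\xrightarrow{\ (\cap_1,\dots,\cap_r)\ }\ F_r^{\oplus r}.
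$$
By (\ref{zigzag}) and $F_{r-2}=0$, its matrix is triangular with identity maps on
the diagonal. So $\dim F_{r+2}\ge r\dim F_r$. This contradicts $r>\kappa$.
\end{pf}

The case $R=\F_2$ completes the proof of Corollary \ref{c:conj}.

\medskip

\emph{Remark:} Over $\Z$ one may prefer to assemble the complexes of the cables into
a total complex before taking cohomology, as suggested in \cite{Kh2}. Theorem
\ref{t:neg} holds for any such definition. Indeed, for the links $L_r$ the
associated spectral sequence has one row in $q$-degree $0$, so (\ref{row}) is
unchanged.

\medskip

\emph{Remark:} Three further definitions are proposed in \cite[Section 4]{Kh2}: the
complex of cups in non-positive degrees, the kernel of the caps, and the cokernel
of the cups. Over a field $\F$, all four agree on every $n$-colored link if and only
if $N_n\ne0$ in $\F$. The positive direction is in \cite{vM}, and also follows from
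Lemma \ref{l:proj}(b) and its upside-down version. Conversely, by Proposition
\ref{p:unknot} the three alternatives vanish on $L_r$ in bidegrees $(i,0)$ with
$i>0$. But if $N_n=0$ in $\F$, then $\cH_n^{er,0}(L_r;\F)\ne0$ for large even $r$.

\section{Problems}

(a) We have not shown that $\Lambda$ comes from a chain complex or obeys a K\"unneth
formula at the primes dividing $N_L$. Is there an integral theory with these
properties? By Theorem \ref{t:neg}, its cohomology would have to differ from
$\cH_n(L;\Z)$ at each prime dividing $N_n$.

\smallskip

(b) Compute $\Lambda$ for the unknot and the links $L_r$, including the torsion.

\smallskip

(c) Find the analogue of (\ref{w}) for the Lee and Bar-Natan deformations. Parts (a)
and (c) of Lemma \ref{l:skein} use $X^2=0$, so further terms should be expected in
higher genus.

\smallskip

(d) Extend these results to the reduced theory of \cite[Section 5]{Kh2}, which is
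not treated here.

\begin{thebibliography}{99}

\bibitem{AF} M.~Asaeda and C.~Frohman. A note on the Bar-Natan skein module.
\emph{Internat. J. Math.} 18 (2007). arXiv:math/0602262.

\bibitem{BN} D.~Bar-Natan. Khovanov's homology for tangles and cobordisms.
\emph{Geom. Topol.} 9 (2005), 1443--1499.

\bibitem{BHPW} A.~Beliakova, M.~Hogancamp, K.~Putyra, and S.~Wehrli. On the
functoriality of $\mathfrak{sl}(2)$ tangle homology. \emph{Algebr. Geom. Topol.} 23
(2023). arXiv:1903.12194.

\bibitem{BW} A.~Beliakova and S.~Wehrli. Categorification of the colored Jones
polynomial and Rasmussen invariant of links. \emph{Canad. J. Math.} 60 (2008),
1240--1266.

\bibitem{Bl} C.~Blanchet. An oriented model for Khovanov homology. \emph{J. Knot
Theory Ramifications} 19 (2010), 291--312.

\bibitem{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum, and P.~Vogel. Topological
quantum field theories derived from the Kauffman bracket. \emph{Topology} 34 (1995),
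883--927.

\bibitem{Ca} C.~Caprau. A cohomology theory for colored tangles. arXiv:1207.3373.

\bibitem{dCP} C.~De Concini and C.~Procesi. A characteristic free approach to
invariant theory. \emph{Adv. Math.} 21 (1976), 330--354.

\bibitem{ETW} M.~Ehrig, D.~Tubbenhauer, and P.~Wedrich. Functoriality of colored
link homologies. \emph{Proc. London Math. Soc.} 117 (2018). arXiv:1703.06691.

\bibitem{GLW} J.~E. Grigsby, A.~Licata, and S.~Wehrli. Annular Khovanov homology and
knotted Schur--Weyl representations. \emph{Compos. Math.} 154 (2018), 459--502.

\bibitem{Gr} J.~Gruber. On minimal tilting complexes in highest weight categories.
\emph{Algebr. Represent. Theory} 26 (2023).

\bibitem{Ha} A.~Hazi. Existence and rotatability of the two-colored Jones--Wenzl
projector. \emph{Bull. London Math. Soc.} 56 (2024).

\bibitem{HRW} M.~Hogancamp, D.~E.~V. Rose, and P.~Wedrich. A Kirby color for
Khovanov homology. arXiv:2210.05640.

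\bibitem{Ja} J.~C. Jantzen. \emph{Representations of algebraic groups}, second
edition. American Mathematical Society, 2003.

\bibitem{Kh1} M.~Khovanov. A categorification of the Jones polynomial. \emph{Duke
Math. J.} 101 (2000), 359--426.

\bibitem{Kh2} M.~Khovanov. Categorifications of the colored Jones polynomial.
\emph{J. Knot Theory Ramifications} 14 (2005), 111--130. arXiv:math/0302060.

\bibitem{QRSW} Y.~Qi, L.-H. Robert, J.~Sussan, and E.~Wagner. Colored Khovanov
homology theories at prime roots of unity. arXiv:2610.01122.

\bibitem{vM} K.~Ritter von Merkl. Computing colored Khovanov homology.
arXiv:2505.03916.

\bibitem{Ru} H.~M. Russell. The Bar-Natan skein module of the solid torus and the
homology of $(n,n)$ Springer varieties. \emph{Geom. Dedicata} 142 (2009).
arXiv:0805.0286.

\bibitem{St} M.~Sto\v si\'c. Homology of torus links. arXiv:math/0606656.

\end{thebibliography}

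\end{document}
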